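# A complete classification of the block gluing gaps of two-dimensional Hom shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gangloff, Hellouin de Menibus and Oprocha proved that the gluing gap of a two-dimensional Hom shift is Θ(n) or O(log n), and conjectured that it is always Θ(1), Θ(log n) or Θ(n). We determine all possible gaps. Up to constant factors, the sublinear gaps are exactly the space functions $S$ of one-way nondeterministic Turing machines that satisfy $S(2^kn)=O(S(n)+k)$. The conjecture is therefore false: log log n occurs, and so does $(\log n)^a$ for every rational $0<a\le 1$. No unbounded gap grows more slowly than log log n. Any two distinct sublinear classes are computably inseparable, so block gluing with constant gap is undecidable for Hom shifts.

## 1. Introduction

Throughout, $G$ is a finite connected undirected graph with at least one edge. Loops are allowed. The *Hom shift* $X_G$ is the set of graph homomorphisms from the grid $\mathbb Z^2$ to $G$. Its *gap function* $\gamma_G(n)$, as defined in [GHO], is the least distance beyond which any two $n\times n$ patterns of $X_G$ can be placed in one configuration. When $G$ is bipartite, one pattern may be displaced by one unit.

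As in [GHO], $f=O(g)$ means $f\le Cg+C$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. Constants depend only on the graph or machine under discussion.

### Previous results

- Chandgotia and Marcus [CM] showed that the gap is bounded or linear when $G$ has no non-backtracking closed walk of length four.
- Gangloff, Hellouin de Menibus and Oprocha [GHO] proved that always $\gamma_G\asymp n$ or $\gamma_G=O(\log n)$, and found a graph with $\gamma_G\asymp\log n$. They asked which classes occur, and conjectured that $1$, $\log n$ and $n$ are the only ones [GHO, Conjecture 1.1].
- With Chandgotia, they proved that it is undecidable whether the gap is linear or $O(\log n)$ [CGHO].
- Salo and Törmä [ST] realized many gaps between logarithmic and exponential. Their result concerns general shifts of finite type, rather than Hom shifts.

### New results

A *machine* is a nondeterministic Turing machine with a one-way input and an initially blank work tape with cells $1,2,\dots$. A transition may or may not read the next input letter. A run accepts $w$ if it reads exactly $w$ and ends in an accepting state. Let $\sigma(w)\ge1$ be the least number of work cells visited by a run accepting $w$. If the machine accepts every word, its *space function* is
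$$S(n)=\max_{|w|\le n}\sigma(w).$$
This is the usual weak space measure.

**Theorem 1.** *A function $g$ satisfies $g\asymp\gamma_G$ for some graph $G$ if and only if either $g\asymp n$, or $g\asymp S$ for a space function $S$ with*
$$S(2^kn)=O(S(n)+k)\qquad\text{uniformly in } n\ge1,\ k\ge0. \tag{1}$$
*In the second case $G$ can be taken non-bipartite and can be computed from the machine.*

Taking $n=1$ in (1) gives $S(n)=O(\log n)$. So Theorem 1 contains the dichotomy of [GHO], which our proof does not use.

**Corollary 2.** *Every gap function is bounded, or linear, or satisfies $c\log\log n\le\gamma_G(n)\le C\log n$ for some $c,C>0$ and all large $n$.*

**Corollary 3.** *Each of the following is equivalent to the gap function of a Hom shift:*
$$(\log\log n)^b\ \ (b\in\mathbb Q,\ b\ge1),\qquad (\log n)^a\ \ (a\in\mathbb Q,\ 0<a\le1),\qquad \frac{\log n}{\log\log n}.$$
*There are also two gap functions neither of which is $O$ of the other. In particular, Conjecture 1.1 of [GHO] is false, and Corollary 2 is sharp.*

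**Corollary 4.** *Fix two distinct sublinear classes that occur. No computable set of graphs contains all graphs with gap in the first class and none with gap in the second. In particular, it is undecidable whether $X_G$ is block gluing with constant gap, even if $G$ is promised to be non-bipartite with $\gamma_G=O(\log n)$.*

Loops are inessential to the classification. For non-bipartite $G$, the loopless bipartite double cover of $G$ has an equivalent gap, because the rectangular arrays of Section 2 lift to it and project from it.

### Method and credit

Section 3 proves that the conditions of Theorem 1 are necessary. It uses a calculus of parallel moves on walks. The basic move, the use of backtracks as spare length, the idea of doubling, and the linear lower bound come from [GHO].

Sections 4 and 5 prove sufficiency, where there are two difficulties.

1. Adjacency of walks is symmetric, so a simulated computation can run backwards, and it may start in a meaningless state. We record the history of the computation, as in Bennett [B], in stacks whose overflow erases everything.
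2. Every walk in $G$ must contract quickly, including walks that encode nothing. We attach a gadget that shortens such walks but gives no new neighbours to the periodic walks that encode computations.

Small non-divisors, padding to real time and the log log n threshold are classical tools in space complexity; see [BGRY, YS] and their references. Pumping a thin strip to a periodic one is a standard way to obtain periodic points from block gluing; see [GS].

## 2. Walks

A walk $u=u_0\dots u_n$ has length $|u|=n$. We write $uv$ for the concatenation at a common endpoint and $u^{-1}$ for the reverse. Two walks of equal length are *adjacent* if $u_i\sim v_i$ for all $i$. Let $d$ be the resulting graph distance, and $D(n)$ the diameter of the set of walks of length $n$. The only result on Hom shifts that we import is
$$\gamma_G\asymp D\qquad\text{[GHO, Proposition 3.6].}$$

A walk is *flat* if $u_{i+2}=u_i$ for all $i$. Let $r(u)$ be the distance from $u$ to the set of flat walks, and put $R(n)=\max_{|u|\le n}r(u)$.

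The flat walk $abab\dots$ is adjacent to $bcbc\dots$ whenever $c\sim b$. So flat walks of equal length are at bounded distance from each other, and
$$\gamma_G\asymp R.$$

Reversal preserves $r$, and passing to a subwalk does not increase it. Moreover,
$$\text{adding one edge at either end of a walk increases } r \text{ by at most } 1. \tag{2}$$
This is clear for walks of length $0$. Otherwise, let $u=u^0,\dots,u^k$ be successively adjacent with $u^k$ flat, and obtain $u^{k+1}$ by exchanging the two letters of $u^k$. Prefix the new vertex to $u^0$, and prefix $u^{j-1}_0$ to $u^j$ for $j\ge1$. The resulting walks are successively adjacent, and the last is flat.

### Parallel moves

A *flip* changes one interior vertex of a walk so that it remains a walk. *Homotopy*, written $\approx$, is the equivalence relation generated by flips and by insertion and deletion of backtracks, $a\leftrightarrow aba$. It respects concatenation and preserves the endpoints and the parity of the length.

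For walks $x,y$ with the same length $n$ and the same endpoints, write $x\triangleright y$ if $x_i\sim y_{i+1}$ for $0\le i<n$. Join $x$ and $y$ if $x\triangleright z$ and $y\triangleright z$ for some $z$. Let $\rho$ be the resulting graph distance, possibly infinite. Since $\triangleright$ is reflexive, $x\triangleright y$ implies $\rho(x,y)\le1$.

- **(P1)** $\rho(xx',yy')\le\max\{\rho(x,y),\rho(x',y')\}$. This holds because $\triangleright$ is reflexive and respects concatenation.
- **(P2)** $d\le2\rho$. If $x\triangleright z$ and $y\triangleright z$, then $z_1\dots z_nz_{n-1}$ is adjacent to both $x$ and $y$.
- **(P3)** If $x,y$ differ only at interior positions, no two consecutive, then $x\triangleright y$.
- **(P4)** $\rho(x,y)<\infty$ if and only if $x,y$ are connected by flips. One direction is (P3). For the other, if $x\triangleright y$, pass through the walks $x_0\dots x_iy_{i+1}\dots y_n$.

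We use (P1) without further mention. The *cost* of passing from $x$ to $y$ is $\rho(x,y)$.

Fix a neighbour $a^*$ of each vertex $a$. The *pile* $[m]$ is the closed walk $aa^*aa^*\dots a$ of length $2m$, where $a$ is determined by the context. We write $[*]$ for a pile whose size is determined by conservation of total length.

**Lemma 5.**

(a) $\rho([m]u,\,u[m])\le\min\{m,2|u|\}$.

(b) $\rho([m+|u|],\,u[m]u^{-1})\le2|u|$.

(c) *Let $u=u^0,\dots,u^k=\tau$ be successively adjacent. Let $\alpha$ and $\beta$ be the walks formed by their first and last vertices, respectively. Then $\rho(u\beta,\alpha\tau)\le k$. In particular $u\approx\alpha\tau\beta^{-1}$.*

*Proof.* (a) The definition gives $u[1]\triangleright[1]u$. Moving one backtrack at a time gives the bound $m$. For an edge $e$, two uses of (P3) take $[m]e$ to $(ee^{-1})^me=e(e^{-1}e)^m$ and then to $e[m]$. This gives the bound $2|u|$.

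(b) Two uses of (P3) take $[m+1]$ to $e(e^{-1}e)^me^{-1}$ and then to $e[m]e^{-1}$. Iterate.

(c) For $k=1$ the definition gives $u\beta\triangleright\alpha\tau$. Iterate. ∎

Choose a shortest walk in each homotopy class, and let $\bar u$ be the one chosen in the class of $u$. Call $G$ *tame* if $M=\sup_u|\bar u|$ is finite. In the language of [GHO], this says that the square cover is finite.

If $G$ is not tame, then for every $n$ some walk $u$ of length $n$ is shortest in its class. A flat walk is homotopic to a walk of length at most $1$, so Lemma 5(c) gives $n\le2r(u)+1$. Also $R(n)\le n$ by (2). Hence
$$G\text{ not tame}\ \Longrightarrow\ R\asymp n. \tag{3}$$

## 3. Tame graphs

In this section $G$ is tame.

**Lemma 6.** *There is an integer $s\ge2$ such that $\rho([a]u,[*]\bar u)=O(|u|)$ for all walks $u$ and all $a\ge s$.*

*Proof.* If $v\approx v'$, then $\rho([a]v,[*]v')<\infty$ for large $a$. Indeed, to insert a backtrack, move one out of the pile by Lemma 5(a) and flip its middle vertex. Deletion is the reverse operation.

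There are finitely many walks $v$ of length at most $M+1$. So there are $s$ and $C$ with $\rho([a]v,[*]\bar v)\le C$ for all these $v$ and all $a\ge s$.

Now induct on $|u|$. If $u=ve$ with $e$ an edge, pass from $[a]ve$ to $[a']\bar ve$, where $a'\ge a$. Then pass to $[*]\bar u$ at additional cost at most $C$. ∎

Put
$$c(u)=\rho([s]u,[*]\bar u),\qquad c(n)=\max_{|u|\le n}c(u).$$
Then $\rho([a]u,[*]\bar u)\le c(u)$ for every $a\ge s$.

**Lemma 7.** *$c(u)\asymp r(u)$, uniformly in $u$.*

*Proof.* By (P2) and (2), $r(u)\le r([s]u)\le2c(u)+M$.

Conversely, let $k=r(u)$. If $|u|\le2k+M$, apply Lemma 6. Otherwise write $u=pv$ with $|p|=2k+M$. Take $\alpha,\beta,\tau$ as in Lemma 5(c) for a shortest path from $v$ to a flat walk $\tau$. Its length $k'$ is at most $k$.

Shortening $p$ to $\bar p$ adds at least $k$ backtracks to the pile. So, for some $a\ge s$, Lemmas 5 and 6 give the following steps, each of cost $O(k)$:
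$$[s]pv\ \leadsto\ [a+k']\bar pv\ \leadsto\ [a]\bar pv[k']\ \leadsto\ [a]\bar pv\beta\beta^{-1}\ \leadsto\ [a]\bar p\alpha\tau\beta^{-1}.$$
By (P3), replace $\tau$ by $[b]\tau'$ with $|\tau'|\le1$. Move $[b]$ to the left across $\bar p\alpha$, at cost $O(k)$.

We now have $[a+b]y$ with $y\approx u$ and $|y|\le M+2k+1$. Lemma 6 takes this to $[*]\bar u$ at cost $O(k)$. ∎

**Lemma 8.** *$c(2n)\le c(n)+O(1)$.*

*Proof.* Let $|w|\le2n$. If $|w|\le2s+M$, then $c(w)=O(1)$. Otherwise write $w=puv$ with $|p|=2s+M$ and $|u|,|v|\le n$. For some $a\ge0$, we can pass through
$$[s]puv\leadsto[a+2s]\bar puv\leadsto[a]\bar p\,[s]u\,[s]v\leadsto[a]\bar p\,[a']\bar u\,[a'']\bar v\leadsto[*]\bar p\bar u\bar v\leadsto[*]\bar w.$$
The third step treats $u$ and $v$ in parallel and costs at most $c(n)$. Each other step costs $O(1)$, by Lemma 5(a) or Lemma 6. ∎

**Proof of necessity in Theorem 1.** By (3) we may assume that $G$ is tame. Lemmas 7 and 8 give $R(2^kn)=O(R(n)+k)$. It remains to show that $R$ is equivalent to a space function.

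Consider the following machine, whose input letters are the vertices of $G$. It accepts the empty word and all non-walks in constant space. To accept a walk $x$, it guesses $k$ and then guesses successively adjacent walks $x=x^0,\dots,x^k$ one column at a time. It stores only the last three columns, and checks all adjacencies and the flatness of $x^k$.

Then $\sigma(x)\asymp r(x)$ for every walk $x$. Hence $S(n)\asymp R(n-1)\asymp R(n)$. ∎

For the converse we will need the following lemma, which says that piles of bounded size separate a walk into independent pieces. Put $s'=s+M$.

**Lemma 9.** *If $x=v_0[s']v_1[s']\cdots[s']v_m$, where the $v_j$ are walks, then $r(x)=O(\max_jr(v_j))$, uniformly in $m$.*

*Proof.* Let $p_0$ be the walk of length $0$ at the first vertex of $x$, and let $p_j=\overline{v_0\cdots v_{j-1}}$ for $1\le j\le m+1$. The walk $x$ is a subwalk of $y=[s']x\,p_{m+1}^{-1}$.

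In $y$, simultaneously replace the pile preceding each $v_j$ by $p_j^{-1}[s'-|p_j|]p_j$. By Lemma 5(b) this costs at most $2M$. The result is the concatenation of the walks
$$[s'-|p_j|]\;p_jv_jp_{j+1}^{-1},\qquad 0\le j\le m.$$
Each of these piles has size at least $s$. Each walk $p_jv_jp_{j+1}^{-1}$ is homotopic to $p_0$, and has $r$-value at most $r(v_j)+2M$ by (2).

By Lemma 7, all the pieces can be turned into piles in parallel at cost $O(\max_jr(v_j))$. These piles are based at the same vertex, so their concatenation is flat. Apply (P2). ∎

## 4. From a machine to a rewriting system

A *tile system* over an alphabet $\Sigma$ is a finite directed multigraph whose edges, called *tiles*, carry two labels $\pi_0,\pi_1\in\Sigma$. For finite or bi-infinite words, write $u\Rightarrow v$ if some directed path $\theta$ has $\pi_0(\theta)=u$ and $\pi_1(\theta)=v$. In this section $|w|$ is the number of letters of a word $w$.

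**Proposition 10.** *From any machine one can compute a tile system over an alphabet containing two special letters $\bot,\#$, such that the following hold if the machine has space function $S$.*

(a) *Every word of length $n$ can be turned into a word over $\{\bot,\#\}$ by $O(S(n))$ steps $\Rightarrow$.*

(b) *For each $n\ge1$ there are a positive integer $h\asymp S(n)$ and a bi-infinite word $U$ of period at most $n2^{O(S(n))}$ with the following property. No word obtained from $U$ by fewer than $h$ steps, each $\Rightarrow$ or $\Leftarrow$, contains $\bot$ or $\#\#$.*

*Proof.* **Step 1: real time.** We build a machine that reads an input letter at every transition. Its input alphabet $I$ is the old one together with a new letter $\square$. On input $\square^{t_0}a_1\square^{t_1}\cdots a_m\square^{t_m}$ it chooses one of two modes.

- In the first mode it simulates the old machine on $a_1\dots a_m$. At each $a_i$ it performs a reading transition. At each $\square$ it performs a non-reading transition or idles.
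- In the second mode it guesses $i$, runs a fixed deterministic binary counter for exactly the $t_i$ steps of the $i$-th block, idles otherwise, and accepts. This uses space $\asymp\log(t_i+2)$.

Let $\sigma'$ be the space measure of the new machine, and let $k=\sigma(a_1\dots a_m)$. A shortest accepting run of the old machine in space $k$ repeats no configuration between two reads. So it has at most $2^{Ck}$ consecutive non-reading transitions.

If all $t_i\ge2^{Ck}$, the first mode accepts in space $k$. Otherwise the second mode accepts in space $O(k)$. Thus
$$\sigma'(w)=O(S(|w|))\quad\text{for all }w. \tag{4}$$
Given $n$, choose $a_1\dots a_m$ with $m\le n$ and $\sigma(a_1\dots a_m)=S(n)$, and take all $t_i=2^{S(n)}$. The first mode needs space at least $S(n)$, and the second uses space $\asymp S(n)$. We obtain a nonempty word $w$ with
$$|w|\le n2^{O(S(n))},\qquad \sigma'(w)\asymp S(n). \tag{5}$$

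**Step 2: verifying a run one tape cell at a time.** Let $\Gamma$ consist of $\bot$ and all pairs $(\delta,\varepsilon)$, where $\delta$ is a transition of the new machine and $\varepsilon\in\{-1,0,1\}$. The sign $\varepsilon$ will say whether the head is left of, on, or right of a given cell.

Let $\mu(\delta)\in\{-1,0,1\}$ be the head move of $\delta$. Call $(\delta_1,\varepsilon_1)\dots(\delta_N,\varepsilon_N)$ a *track* if:

- for $i<N$, we have $\varepsilon_i\varepsilon_{i+1}\ne-1$, and $\varepsilon_{i+1}=\mu(\delta_i)$ whenever $\varepsilon_i=0$;
- among the $\delta_i$ with $\varepsilon_i=0$, the first reads a blank on the work tape, and each later one reads the symbol written by the previous one.

Define a relation $\vdash$ between words of equal length $N\ge1$ by three rules.

1. For $w\in I^N$ and a track $g$, put $w\vdash g$ if all of the following hold: each $\delta_i$ reads the input letter $w_i$; the states of $\delta_1,\dots,\delta_N$ match up and lead from an initial to an accepting state; $\varepsilon_1=0$ and all $\varepsilon_i\ge0$; no $\delta_i$ with $\varepsilon_i=0$ moves left.
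2. For tracks $g,g'$ with the same transitions, put $g\vdash g'$ if every pair $(\varepsilon_i,\varepsilon_i')$ is $(1,1)$, $(1,0)$, $(0,-1)$ or $(-1,-1)$.
3. For a track $g$ with no sign equal to $1$, put $g\vdash\bot^N$.

A finite automaton reading the two words in parallel recognizes $\vdash$.

Consider a derivation $w\vdash g^1\vdash\dots\vdash g^k\vdash\bot^N$. For each $i$ there is a unique $p_i\in\{1,\dots,k\}$ such that the $i$-th sign of $g^j$ is $\operatorname{sgn}(p_i-j)$ for all $j$. Rule 1 gives $p_1=1$. The first track condition says that $p_{i+1}=p_i+\mu(\delta_i)$. The second says that every cell is read consistently.

So these derivations correspond exactly to the accepting runs on $w$ that perform all their transitions on cells $1,\dots,k$. The least number $h(w)$ of steps in a derivation of $\bot^N$ from $w$ therefore satisfies
$$\sigma'(w)\le h(w)\le\sigma'(w)+1. \tag{6}$$

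**Step 3: stacks.** Let $\Sigma=I\sqcup\Gamma\sqcup\{\circ,\#\}$. A *stack* is a word in $I\,\Gamma^*\circ^*$. Its *bottom* is its first letter, and its *top* is its last letter other than $\circ$.

A *segment* is a finite word without $\#$. It is *live* if it contains no $\bot$ and is a concatenation of one or more stacks, each containing $\circ$. This decomposition is unique, since stacks begin at the letters of $I$. There are three *moves* on segments.

- **Idle:** $u\mapsto u$.
- **Push:** Suppose $u$ is live, its bottoms spell $w$ and its tops spell $t$. Choose $g$ with $w\vdash g$ or $t\vdash g$. For every $i$, replace the first $\circ$ in the $i$-th stack by $g_i$.
- **Erase:** If $u$ is not live, $u\mapsto\bot^{|u|}$.

The moves are recognized by a finite automaton reading both words in parallel. For a push, it remembers the bottom and top of the current stack, and advances the automaton for $\vdash$ at the first $\circ$ of that stack.

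Add to this automaton an edge labelled $(\#,\#)$ from each accepting state to each initial state. This is our tile system.

*Proof of (a).* Let a live segment have bottom word $w$. Whatever else its stacks contain, push the successive words of a shortest derivation from $w$, for as long as the segment stays live. After at most $h(w)$ pushes, either a stack is full or $\bot$ has appeared. Then erase. A segment that is not live is erased at once.

All maximal segments of a finite word can be treated in parallel, with the finished ones idling. Now (4) and (6) give (a).

*Proof of (b).* Take $w$ as in (5), and put $N=|w|$ and $h=h(w)$. Define
$$u=w_1\circ^h\cdots w_N\circ^h,\qquad U=\cdots\#u\#u\#\cdots.$$
By (5) and (6), $h$ and the period $N(h+1)+1$ have the required sizes. A step $\Rightarrow$ or $\Leftarrow$ preserves the positions of $\#$, and applies a move or a reversed move to each segment between them.

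Say that a segment has *depth* $j$ if it is obtained from $u$ by $j$ pushes. Consider a segment of depth $j<h$. Every pushed word is derivable from $w$ in at most $j$ steps, so none is $\bot^N$. The segment therefore contains no $\bot$. No stack is full, so it is live.

A move out of this segment is idle or leads to depth $j+1$. A move into it cannot be an erasure. If that move is a push, its source is determined by replacing the top of every stack by $\circ$; so $j\ge1$ and the source has depth $j-1$.

Hence fewer than $h$ moves or reversed moves lead from $u$ only to segments of depth less than $h$. These are nonempty and contain no $\bot$. ∎

## 5. From the rewriting system to a graph

Fix a tile system given by Proposition 10.

### 5.1. Construction

We first define a graph $B$. Its vertices are quadruples $(\lambda,p,q,t)$, with *layer* $\lambda\in\{0,1,2\}$ and *height* $t\in\mathbb Z/5$. In layer $2$, the entries $p,q$ are any letters of $\Sigma$. In layers $0$ and $1$, they are consecutive tiles. There are two kinds of edges.

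- *Horizontal* edges join $(\lambda,p,q,t)$ to $(\lambda,q,q',t+1)$.
- *Vertical* edges join $(0,p,q,t)$ to $(1,p,q,t)$, and join $(\lambda,p,q,t)$ to $(2,\pi_\lambda p,\pi_\lambda q,t)$ for $\lambda=0,1$.

A *row* is a walk along horizontal edges in the direction of increasing height. It has the form $x_i=(\lambda,p_i,p_{i+1},t+i)$. Its *label* is the word $(\pi_\lambda p_i)_i$, where $\pi_2$ is the identity. We have:
$$\text{if } abc \text{ is a row, then } a\ne c \text{ and } b \text{ is the only common neighbour of } a,c \text{ in } B. \tag{7}$$
Indeed, two height changes from $\{-1,0,1\}$ sum to $2$ modulo $5$ only if both are $1$. The middle vertex is then determined by $a$ and $c$.

Call the vertices $(2,p,q,t)$ with $p,q\in\{\bot,\#\}$ *dead*. Write $a\to b$ if $ab$ is a row and neither vertex is dead. For sets of vertices, write $A\to A'$ if $a\to b$ for some $a\in A$ and $b\in A'$.

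Call a set $A\subseteq V(B)$ *allowed* if $|A|\le2$ and $A$ is not of the form $\{a,c\}$ with $a\to b\to c$. The graph $G$ consists of $B$ and the new vertices
$$Z=\{(A,0):A\text{ allowed}\}\ \cup\ \{(\{a\},j):a\in V(B),\ -3\le j\le3\}.$$
We call $j$ the *level* of $(A,j)$. The neighbours of $(A,j)$ in $B$ are the elements of $A$. Two vertices $(A,j)$ and $(A',j')$, possibly equal, are adjacent exactly when
$$(A\to A'\text{ implies }j<j')\quad\text{and}\quad(A'\to A\text{ implies }j'<j). \tag{8}$$

The vertex $\omega=(\emptyset,0)$ is adjacent to all of $Z$, including itself. Each $a\in V(B)$ is adjacent to $(\{a\},0)$. So $G$ is connected and not bipartite. By (7) and the definition of allowed sets,
$$\text{if } a\to b\to c, \text{ then } b \text{ is the only common neighbour of } a,c \text{ in } G. \tag{9}$$

A walk is *directed* if $x_i\to x_{i+1}$ for all $i$. An interior position $i$ of a walk is a *kink* unless $x_{i-1}\to x_i\to x_{i+1}$ or $x_{i+1}\to x_i\to x_{i-1}$. A kink-free walk of length at least $2$ is directed or is the reverse of a directed walk.

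### 5.2. Upper bound

**Lemma 11.** *A walk $x_{-6}\dots x_6$ in $G$ with a kink at $0$ can be turned by flips into a walk of the form $[2]y$.*

*Proof.* **Step 1: create a vertex of level $0$ at a position $i$ with $|i|\le2$.**

Suppose first that $x_{-1},x_1\in V(B)$. The set $A=\{x_{-1},x_1\}$ is allowed, since otherwise (9) would show that $0$ is not a kink. Flip $x_0$ to $(A,0)$.

Otherwise, by symmetry, assume $x_1\in Z$. Consider the maximal run of consecutive vertices in $Z$ that contains position $1$.

- If the run is a single vertex $(A,j)$, flip it to $(A,0)$.
- If the run has at least three vertices, some position in $\{0,1,2\}$ has both neighbours in $Z$. Flip it to $\omega$.
- If the run has two vertices, it appears as $a,(A,j),(A',j'),b$ with $a\in A$ and $b\in A'$. Flip its vertices to $(\{a\},j)$ and $(\{b\},j')$, which only weakens (8). Next flip the first to $(\{a\},-3)$ if $a\to b$, and to $(\{a\},3)$ otherwise. Finally flip the second to $(\{b\},0)$. Each flip respects (8).

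**Step 2: spread.** Suppose $x_l=(A,j)$ with $|j|\le2$. We claim that $x_{l+1}$ can be flipped to a vertex of $Z$ whose level has absolute value at most $|j|+1$.

If $x_{l+2}\in Z$, use $\omega$. If $x_{l+2}=b\in V(B)$, use $(\{b\},j+1)$ when $A\to\{b\}$, and $(\{b\},j-1)$ otherwise. This respects (8), because an allowed set $A$ cannot satisfy both $A\to\{b\}$ and $\{b\}\to A$. The same argument works to the left.

Starting at position $i$, do this three times in each direction. This uses only positions $i-4,\dots,i+4$, and puts $x_{i-3},\dots,x_{i+3}$ in $Z$.

Now flip $x_{i-2},x_i,x_{i+2}$ to $\omega$, and then $x_{i\pm1}$ to $\omega^*$. The walk contains $[2]$. Move this pile to the front by Lemma 5(a) and (P4). ∎

**Lemma 12.** *The graph $G$ is tame. For every walk $x$ we have $r(x)=O(\max_y r(y))$, where $y$ ranges over the kink-free subwalks of $x$.*

*Proof.* Let $|u|\ge10$. In $[1]u$, move the backtrack five edges to the right. Its middle vertex is then a kink at position $6$. By Lemma 11,
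$$[1]u\ \text{ is connected by flips to }\ [2]u'\quad\text{for some } u' \text{ with }|u'|=|u|-2. \tag{10}$$
In particular $u\approx u'$, so $G$ is tame.

Let $s'$ be as in Lemma 9, and put $L=2s'+12$. Call a walk of length $L$ with a kink at position $6$ a *window*. By Lemma 11 and repeated use of (10), every window is connected by flips to a walk of the form $[s']z$. There are finitely many windows, so the cost is bounded.

Choose a maximal family of windows in $x$ that overlap at most in their end positions. Write $x=g_0W_1g_1\cdots W_mg_m$, where the $W_j$ are these windows. By maximality, every kink of $g_j$ is within $L$ of one of its ends. So (2) gives $r(g_j)\le\max_yr(y)+2L$.

Replace all the $W_j$ by walks $[s']z_j$ in parallel, at bounded cost. Since $r(z_jg_j)\le r(g_j)+L$, Lemma 9 and (P2) finish the proof. ∎

**Proposition 13.** *If the machine has space function $S$, then $R(n)=O(S(n+2))$.*

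*Proof.* By Lemma 12 it suffices to bound $r(y)$ for a directed walk $y$ with $2\le|y|\le n$. Such a walk is a row. It is equal or adjacent to a row in layer $2$ with the same label, and this label has at most $n+2$ letters.

A step $u\Rightarrow v$, witnessed by a path $\theta$, gives four successively adjacent rows with the same heights. They spell $u$ in layer $2$, $\theta$ in layer $0$, $\theta$ in layer $1$, and $v$ in layer $2$.

By Proposition 10(a), $y$ is therefore within distance $O(S(n+2))$ of a row $y'$ of dead vertices. Every interior position of $y'$ is a kink, so $r(y')=O(1)$ by Lemma 12. ∎

### 5.3. Lower bound

**Lemma 14.** *Let $x,y$ be adjacent periodic bi-infinite walks in $G$, with $x$ directed. Then either $y$ is a shift of $x$ by one position, or $y$ is a row and all the edges $x_iy_i$ are vertical.*

*Proof.* If $y_i=x_{i+1}$ for some $i$, then $y_{i-1}$ is a common neighbour of $x_{i-1}$ and $x_{i+1}$. So $y_{i-1}=x_i$ by (9). By induction and periodicity, $y$ is a shift of $x$. The case $y_i=x_{i-1}$ is symmetric. Assume from now on that
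$$y_i\notin\{x_{i-1},x_{i+1}\}\quad\text{for all }i. \tag{11}$$

We show that $y$ avoids $Z$. If $y_i=(A,j)$ and $y_{i+1}=(A',j')$, then $x_i\in A$ and $x_{i+1}\in A'$, so $j<j'$ by (8). Thus levels increase strictly along runs of $y$ in $Z$, and all such runs are finite.

Suppose $y_p\dots y_q$ is a maximal run. By (11), $y_p$ has two distinct neighbours $y_{p-1},x_p$ in $B$, so it has level $0$. Likewise $y_q$ has level $0$. Hence $p=q$.

The vertex $y_p$ has at most two neighbours in $B$, and $y_{p\pm1}\ne x_p$. So $y_{p-1}=y_{p+1}$. This vertex is a common neighbour of $x_{p-1}$ and $x_{p+1}$, and therefore equals $x_p$ by (9). This contradicts (11).

So $y$ lies in $B$. If $x_iy_i$ were a row, then (7) applied to $x_{i-1}x_iy_i$ would give $y_{i-1}=x_i$. If $y_ix_i$ were a row, we would similarly get $y_{i+1}=x_i$. Both contradict (11).

All edges $x_iy_i$ are therefore vertical. So $y$ has the same heights as $x$, and is a row. ∎

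In the second case of Lemma 14, the labels of $x$ and $y$ are equal if one of the two rows lies in layer $2$. Otherwise the labels are related by $\Rightarrow$ or $\Leftarrow$.

**Proposition 15.** *If the machine has space function $S$, there is a positive integer $C$ such that $R(n2^{CS(n)})\ge S(n)/C$ for all $n\ge1$.*

*Proof.* Take $h$ and $U$ from Proposition 10(b). Let $x$ be a bi-infinite row in layer $2$ with label $U$. It is $P$-periodic, where $P$ is five times the period of $U$. Put $K=|V(G)|^h$. It suffices to show that $R(PK)\ge h$.

Suppose not. Then there are successively adjacent walks $x^0,\dots,x^k$ with $k<h$, where $x^0=x_0\dots x_{PK}$ and $x^k$ is flat. Among the $K+1$ columns $(x^0_i,\dots,x^k_i)$ with $P\mid i$, two are equal.

Repeat the part of the array between these two columns. This gives successively adjacent periodic bi-infinite walks $y^0=x,y^1,\dots,y^k$, where $y^k$ uses at most two vertices.

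By induction on $j\le k$, the walk $y^j$ is a row whose label is, up to a shift, within $j$ steps of $U$. Indeed, such a label contains neither $\bot$ nor $\#\#$, by Proposition 10(b). So $y^j$ has no dead vertex and is directed, and Lemma 14 applies to the next walk.

Thus $y^k$ is a bi-infinite row and takes all five heights. This is a contradiction. ∎

## 6. Proofs of the main results

**Sufficiency in Theorem 1.** The triangle is not tame, since homotopy preserves the winding number. So it has linear gap by (3).

Now let $S$ be a space function satisfying (1), and build $G$ from its machine as above. Proposition 13 and (1) give $R(n)=O(S(4n))=O(S(n))$.

For the reverse bound, put $t(n)=n2^{CS(n)}$, with $C$ from Proposition 15. This function is strictly increasing. For $m\ge t(1)$, choose $n$ with $t(n)\le m<t(n+1)$. Two uses of (1), followed by Proposition 15, give
$$S(m)\le S(t(n+1))=O(S(n+1))=O(S(n))=O(R(t(n)))=O(R(m)).$$
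Hence $\gamma_G\asymp R\asymp S$. The graph $G$ is non-bipartite, and every step of its construction is effective. ∎

**Proof of Corollary 2.** By Theorem 1 it suffices to bound an unbounded space function $S$ from below. The runs that use at most $k$ cells form a nondeterministic finite automaton with at most $2^{Ck}$ states.

Since $S$ is unbounded, this automaton rejects some word. By the subset construction, it rejects a word of length at most $2^{2^{Ck}}$. So $S(2^{2^{Ck}})>k$ for all $k\ge1$. The claim follows because $S$ is nondecreasing. ∎

**Proof of Corollary 3.** Let $\varphi$ be a nondecreasing function with positive integer values such that
$$\log q=O(\varphi(q)),\qquad\varphi(q)=O(q),\qquad\varphi(2q)=O(\varphi(q)).$$
Suppose also that $\varphi(q)$ can be computed from the binary expansion of $q$ in space $O(\varphi(q))$. We show that $\varphi(\lceil\log_2 n\rceil)$ is equivalent to a gap function.

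Consider the following machine with unary input. It accepts the empty word. Otherwise it guesses $q\ge2$ in binary, visits $\varphi(q)$ cells, counts the input length $N$ modulo $q$, and accepts if $q\nmid N$.

The largest value of the least non-divisor of $N$, over $1\le N\le n$, is
$$Q(n)=\min\{q:\operatorname{lcm}(1,\dots,q)>n\}.$$
Chebyshev's estimate $\log\operatorname{lcm}(1,\dots,q)\asymp q$ gives $Q(n)\asymp\log n$. Hence $S(n)\asymp\varphi(Q(n))\asymp\varphi(\lceil\log_2n\rceil)$. Condition (1) holds because
$$\varphi(p+k)\le\varphi(2\max\{p,k\})=O(\varphi(p)+k).$$
So Theorem 1 applies.

Let $\ell(q)$ be the number of binary digits of $q$. The listed gaps come from the choices
$$\varphi(q)=\lceil\ell(q)^b\rceil,\qquad \varphi(q)=\lceil q^a\rceil,\qquad \varphi(q)=\max_{1\le p\le q}\lceil p/\ell(p)\rceil.$$

For incomparable gaps, let $f(t)$ count the integers $i\in[1,t]$ with $\ell(i)$ even. The ratio $f(t)/t$ has lower limit $1/3$ and upper limit $2/3$. The function $\varphi(q)=2^{f(\ell(q))}$ meets the hypotheses above, and the resulting gap is incomparable with $\sqrt{\log n}$. ∎

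**Proof of Corollary 4.** By Theorem 1, the two classes are represented by the space functions $S_0,S_1$ of machines $\mathcal M_0,\mathcal M_1$, both satisfying (1). We may give these machines a common input alphabet, by treating extra letters as a fixed old letter.

For a program $e$, let $\mathcal N_e$ be the following machine. It first simulates $e$ without reading any input. If $e$ halts with output $i\in\{0,1\}$, it clears its tape and runs $\mathcal M_i$.

Let $G_e$ be the graph built from $\mathcal N_e$. It is computable from $e$. It is non-bipartite and tame whether or not $e$ halts, because Lemma 12 makes no assumption on the machine. So $\gamma_{G_e}=O(\log n)$ in all cases.

If $e$ outputs $i$, the space function of $\mathcal N_e$ is equivalent to $S_i$, and therefore $\gamma_{G_e}\asymp S_i$. The sets of programs with output $0$ and with output $1$ are computably inseparable, which proves the first assertion. For the second, take the classes of $1$ and $\log n$. ∎
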